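\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\TPo}{\mathrm{TP}_1}
\newcommand{\TPt}{\mathrm{TP}_2}

\title{The tree property dichotomy for abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah proved that a first-order theory with the tree property has the tree property of the first kind ($\TPo$) or of the second kind ($\TPt$). We extend this to abstract elementary classes (AECs). Sets of Galois types, in possibly infinitely many variables, take the place of formulas, and trees and arrays are required to exist in every size.

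\begin{thm}[The tree property dichotomy]\label{main-ab}
Let $K$ be an AEC with amalgamation. If some formula has the $k$-tree property for some finite $k$, then some Galois type has $\TPo$ or $\TPt$. In particular, some Galois type has the $2$-tree property.
\end{thm}

The proof is in ZFC and uses no tameness, no compactness, and no tree-indexed indiscernibles. It also gives:

\begin{thm}\label{lc-ab}
In an AEC with amalgamation, dividing with parameter tuples of bounded length has local character if and only if no formula has $\TPo$ or $\TPt$.
\end{thm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A first-order theory can fail to be simple in two extreme ways. There may be a tree of parameters in which all incomparable nodes are inconsistent, or there may be an array in which all choices of one entry per row are consistent. Shelah's dichotomy \cite[Theorem III.7.11]{shc} says that one of these must occur (see \cite[Theorem 5.9]{kks} for a complete proof and \cite{cr} for refinements). It is the reason why the study of non-simple theories splits into the study of $\mathrm{NTP}_1$ theories and of $\mathrm{NTP}_2$ theories.

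Simplicity has also been studied outside first-order logic: in homogeneous model theory \cite{bl}, in finitary AECs \cite{hk}, and in accessible categories \cite{kamsma}. Grossberg and Mazari-Armida \cite{gma} introduced the tree property for AECs. As far as we know, no version of the dichotomy has been proved in a setting without compactness.

In this paper, we prove the dichotomy for all AECs with amalgamation. The first-order argument breaks down in two places. It begins by making the tree indiscernible. In an AEC the trees must be arbitrarily tall, and no Erd\H{o}s--Rado theorem suitable for such trees is available in ZFC (see the discussion of trees in \cite{boney}, and \cite{sh-trees} for consistency results). The argument then runs an induction on the size of a finite inconsistent configuration. In an AEC all the finite configurations may be consistent.

Our proof uses only linearly indexed Ehrenfeucht--Mostowski blueprints. It has three steps:
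\begin{enumerate}
\item From a long dividing chain, extract a blueprint for dividing chains.
\item Try to add the rows of an indiscernible array to this blueprint one at a time, keeping the Galois type of a realization over everything built so far. This can be continued through limit stages. If it stops at a successor stage, we build a $\TPo$ tree node by node (Lemma \ref{tp1-lem}). Each node is chosen from a long row so as to be inconsistent with all its incomparable future nodes, whose types have been fixed in advance.
\item If it never stops, we obtain arrays whose rows are inconsistent, though perhaps only infinitely so. A transfinite doubling argument turns them into $\TPt$ arrays (Theorem \ref{tp2-thm}).
\end{enumerate}

The closest earlier result is due to Dmitrieva, Gallinaro, and Kamsma \cite{dgk}. They show that a thick positive theory with the tree property has $\mathrm{SOP}_1$ or $\TPt$. Positive logic has a compactness theorem, and their proof goes through Kim-independence. We borrow several tools. The use of Galois types over the empty set as formulas comes from Vasey's Galois Morleyization \cite{vasey}. The view of blueprints as functors is in \cite[Theorem 3.4.1]{mp} and \cite{boney}. Increasing chains of blueprints were used by Shelah in \cite{sh394}. The third step is modeled on the first-order reduction of $k$-$\TPt$ to $2$-$\TPt$ (see \cite{kks}).

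Section \ref{prelim-sec} fixes terminology. Section \ref{blueprint-sec} develops blueprints and dividing chains. Sections \ref{tp1-sec} and \ref{tp2-sec} treat $\TPo$ and $\TPt$, and Section \ref{main-sec} combines them. Hypothesis \ref{global-hyp} stays in force for the rest of the paper, and Hypothesis \ref{tp1-hyp} for the rest of its section.

One feature of the result should be kept in mind. The object variables of the resulting Galois type are those of the original formula, but its parameter tuple may be longer. Its length is fixed, independently of the size of the trees or arrays. This corresponds to passing to a conjunction in the first-order theorem.

\section{Preliminaries}\label{prelim-sec}

\subsection{Set theoretic terminology}

We write $h(\mu)$ for $\beth_{(2^\mu)^+}$. The ordinal product $\beta\nu$ consists of $\nu$ consecutive copies of $\beta$, and its \emph{$\alpha$th block} is $[\beta\alpha, \beta(\alpha+1))$. A product $I \times J$ of linear orders is ordered lexicographically. The length of a node $\eta \in {}^{<\nu}\nu$ is $|\eta|$. Tuples may have any ordinal length.

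\subsection{Abstract elementary classes}

See \cite{baldwin} for the definition and basic theory of AECs. We allow AECs to be many-sorted, and we allow small or empty sorts. \emph{Embedding} always means strong embedding. With these as morphisms, an AEC is a category with directed colimits. A functor is \emph{finitary} if it preserves directed colimits.

\begin{remark}\label{aux-rmk}
We will define several auxiliary classes. Their objects consist of a linear order, some families of models from given AECs, a commuting system of embeddings between these models, and some named tuples. Such an object is coded as a many-sorted structure by taking the disjoint union of each family as a sort and adding the graphs of the embeddings. Strong substructure is defined componentwise.

The result is an AEC. Coherence and the chain axioms hold componentwise, and the L\"owenheim--Skolem axiom follows by closing off in $\omega$ steps. It remains an AEC if the named tuples are required to satisfy conditions that embeddings both preserve and reflect. In particular, the diagrams of a fixed shape in an AEC form an AEC.
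\end{remark}

\subsection{Galois types and formulas}

\begin{hypothesis}\label{global-hyp}
$K$ is an AEC with amalgamation, and $x$ is a fixed sequence of variables.
\end{hypothesis}

By amalgamation, $a \in N$ and $a' \in N'$ have the same Galois type over the empty set if and only if some embedding of $N$ into an extension of $N'$ sends $a$ to $a'$. They have the same Galois type over $M$, where $M \le N$ and $M \le N'$, if the embedding can be chosen to fix $M$. There is only a set of Galois types of each length.

\begin{defin}
A \emph{formula} $\phi(x,y)$ is a set of Galois types over the empty set of length $\ell(x) + \ell(y)$. We say that $\phi(b,a)$ holds if $\gtp(ba/\emptyset) \in \phi$. A single Galois type counts as a formula.

A set of instances $\phi_s(x,a_s)$ with parameters in $N$ is \emph{consistent} if a single tuple $b$ in some extension of $N$ satisfies all of them. A family $(a_s)$ is \emph{$\phi$-consistent} if the instances $\phi(x,a_s)$ are consistent.
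\end{defin}

Embeddings preserve and reflect formulas. By amalgamation, they also preserve and reflect consistency. We use this without comment.

\begin{defin}\label{tp-def}
Let $\phi(x,y)$ be a formula and let $2 \le k < \omega$.
\begin{enumerate}
\item $\phi$ has the \emph{$k$-tree property} if for every infinite cardinal $\nu$ some model contains tuples $(a_\eta : \eta \in {}^{<\nu}\nu)$ such that:
\begin{enumerate}
\item $(a_{\rho \rest \alpha})_{\alpha < \nu}$ is $\phi$-consistent for every $\rho \in {}^\nu\nu$.
\item For every $\eta$ and all distinct $j_1, \dots, j_k < \nu$, the family $(a_{\eta^\frown j_1}, \dots, a_{\eta^\frown j_k})$ is $\phi$-inconsistent.
\end{enumerate}
\item $\phi$ has $\TPo$ if the same holds with (b) replaced by: $(a_\eta, a_{\eta'})$ is $\phi$-inconsistent whenever $\eta$ and $\eta'$ are incomparable.
\item $\phi$ has $\TPt$ if for every infinite cardinal $\nu$ some model contains tuples $(a_{\sigma,\tau} : \sigma, \tau < \nu)$ such that $(a_{\sigma,\rho(\sigma)})_{\sigma < \nu}$ is $\phi$-consistent for every $\rho \in {}^\nu\nu$, and $(a_{\sigma,\tau}, a_{\sigma,\tau'})$ is $\phi$-inconsistent whenever $\tau \ne \tau'$.
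\end{enumerate}
\end{defin}

\begin{remark}\label{gma-rmk}
In the definition of the $k$-tree property in \cite{gma}, a node carries a Galois type $\gtp(a_\eta/B_\eta)$ with $|B_\eta| < \LS(K)$. This is a special case of Definition \ref{tp-def}. Use the formula saying that $x$ and the first parameter have the same Galois type over the set listed by the other parameters. (The case $B_\eta = \emptyset$ can be signalled by the equality of two extra parameters.)
\end{remark}

\section{Blueprints and ladders}\label{blueprint-sec}

\subsection{Blueprints}

\begin{defin}
A \emph{blueprint} in an AEC $A$ is a functor $\Theta$ into $A$ from the category of finite orders $n = \{0, \dots, n-1\}$ and strictly increasing maps. Blueprints form an AEC $\Bl(A)$ whose embeddings are the natural transformations.
\end{defin}

We extend a blueprint to all linear orders by letting $\Theta(J)$ be the colimit of $\Theta(|u|)$ over the finite $u \subseteq J$. This is a finitary functor. We identify $\Theta(0)$ with its image in $\Theta(J)$, and we identify a member of $A$ with the corresponding constant blueprint.

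For a tuple $a \in \Theta(1)$ and $j \in J$, let $a^j \in \Theta(J)$ be the image of $a$ under the map induced by $0 \mapsto j$. When $A = K$, we say that $a$ \emph{has a $\phi$-inconsistent row} if $(a^j)_{j < \gamma}$ is $\phi$-inconsistent in $\Theta(\gamma)$ for some ordinal $\gamma$. Embeddings of blueprints preserve and reflect this condition.

The following is Morley's method \cite{morley} combined with Shelah's presentation theorem. See \cite[Appendix A]{baldwin}.

\begin{fact}\label{morley}
Let $\mu \ge \LS(K)$, let $M \le N$ with $\|M\| \le \mu$, and let $(a_j)_{j < h(\mu)}$ be tuples from $N$ of a common length less than $\mu^+$. Then there are a blueprint $\Theta$ with $M \le \Theta(0)$ and a tuple $a \in \Theta(1)$ as follows. For each $n$, some embedding $\Theta(n) \to N$ fixes $M$ and sends $(a^0, \dots, a^{n-1})$ to $(a_{j_0}, \dots, a_{j_{n-1}})$ for some $j_0 < \dots < j_{n-1}$.
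\end{fact}

We also need a relative version, in which the new blueprint must extend an old one.

\begin{lem}[Lifting]\label{lifting}
Let $U : A' \to A$ be a finitary functor between AECs, and let $\Phi$ be a blueprint in $A$. Suppose that for every infinite cardinal $\Lambda$ there are $N \in A'$ and an embedding $g' : \Phi(\Lambda) \to U(N)$. Then there are a blueprint $\Psi$ in $A'$ and an embedding $g : \Phi \to U \circ \Psi$.

Moreover, if the triples $(\Lambda, N, g')$ are taken from a specified class, then for each $n$ there are a triple in that class, an increasing $w : n \to \Lambda$, and an embedding $h : \Psi(n) \to N$ with $U(h) \circ g_n = g' \circ \Phi(w)$.
\end{lem}
\begin{proof}
Let $\mu := \LS(A') + \sum_n \|\Phi(n)\|$, and consider a triple $(\Lambda, N, g')$. The model $N$ is the $\mu^+$-directed union of its strong submodels of size at most $\mu$, and $U$ is finitary. So by induction on $|u|$ we can choose, for finite $u \subseteq \Lambda$, submodels $N_u \le N$ of size at most $\mu$ that increase with $u$, such that $g'$ maps $\Phi(u)$ into the image of $U(N_u)$. By coherence, this gives embeddings $g_u : \Phi(|u|) \to U(N_u)$. They are natural in $u$ because embeddings are injective.

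Choose isomorphisms $\pi_u : N_u \cong \widehat{N}_u$ with the universe of $\widehat{N}_u$ contained in $\mu$. Color $u$ by
\[
\left(\widehat{N}_u,\; U(\pi_u) \circ g_u,\; (\pi_u \circ \pi_v^{-1})_{v \subseteq u}\right),
\]
where $v$ is recorded by its position inside $u$. The possible colors form a set that does not depend on the triple.

Call a sequence of colors $(c_m)_{m < n}$ \emph{large} if, for every cardinal $\nu$, some coloring of this kind has a set of size $\nu$ all of whose $m$-element subsets have color $c_m$, for each $m < n$. The empty sequence is large. By the Erd\H{o}s--Rado theorem and replacement, every large sequence has a large extension by one more color. So there is $(c_n)_{n < \omega}$ all of whose initial segments are large.

The color $c_n$ specifies $\Psi(n)$, $g_n$, and $\Psi(w)$ for all $w : m \to n$. Functoriality, naturality, and the last assertion can be read off from any $n$-element set whose subsets have the prescribed colors.
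\end{proof}

\begin{lem}\label{bl-ap}
If an AEC $A$ has amalgamation, then so does $\Bl(A)$.
\end{lem}
\begin{proof}
A span of blueprints is a blueprint $\Phi$ in the AEC of spans in $A$. Let $U$ send a commutative square in $A$ to its underlying span. By amalgamation, each $\Phi(\Lambda)$ is in the image of $U$. Lemma \ref{lifting} gives a blueprint of commutative squares into whose span $\Phi$ embeds. Its fourth corner is an amalgam.
\end{proof}

\subsection{Dividing chains}

Given a chain $(M_i)_{i \in I}$ of extensions of a model $B$, we write $M_{<i}$ for $B \cup \bigcup_{j < i} M_j$.

\begin{defin}\label{div-def} \
\begin{enumerate}
\item Let $M \le N$ and $a \in N$. The instance $\phi(x,a)$ \emph{divides over $M$} if there are a blueprint $\Theta$ with $M \le \Theta(0)$ and a tuple $a' \in \Theta(1)$ that has the same Galois type over $M$ as $a$ and has a $\phi$-inconsistent row.
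\item A \emph{$\phi$-dividing chain} of length $\gamma$ consists of a chain $(M_i)_{i < \gamma}$ of extensions of a model $B$ and tuples $a_i \in M_i$, such that $(a_i)_{i < \gamma}$ is $\phi$-consistent and each $\phi(x,a_i)$ divides over $M_{<i}$.
\item Dividing has \emph{local character} if for every $\mu$ there is $\kappa$ as follows. Whenever $b$ has length $\ell(x)$ and lies in an extension of $N$, there is $M \le N$ with $\|M\| \le \kappa$ such that no instance $\phi(x,a)$ satisfied by $b$, with $a \in {}^{<\mu}N$, divides over $M$.
\end{enumerate}
\end{defin}

Note that an instance dividing over $M$ also divides over every $M' \le M$.

\begin{prop}\label{chain-prop} \
\begin{enumerate}
\item If $\phi$ has the $k$-tree property, then there are $\phi$-dividing chains of every length.
\item Dividing fails to have local character if and only if some formula has dividing chains of every length.
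\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $\gamma$, let $\mu := |\gamma| + \LS(K) + |\ell(y)|$, and take a tree for $\nu = h(\mu)$ in a model $N$. Pick $B \le N$ of size at most $\mu$. We choose increasing nodes $\eta_i$ of length $i$, continuous at limits, and models $M_i \le N$ of size at most $\mu$. Given $\eta_i$, apply Fact \ref{morley} to $M_{<i}$ and $(a_{\eta_i^\frown j})_{j < \nu}$. The case $n = k$ shows that the resulting row is inconsistent. The case $n = 1$ then gives $j$ such that $\phi(x, a_{\eta_i^\frown j})$ divides over $M_{<i}$. Let $\eta_{i+1} := \eta_i^\frown j$ and $a_i := a_{\eta_{i+1}}$, and let $M_i$ contain $M_{<i}$ and $a_i$. The $a_i$ lie on a branch, so they are $\phi$-consistent.

(2) Let $N$ be the union of a $\phi$-dividing chain of length $\kappa^+$, and let $b$ witness its consistency. Any $M \le N$ of size at most $\kappa$ is contained in some $M_{<i}$, so $\phi(x,a_i)$ divides over $M$. Thus chains of every length refute local character.

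Conversely, suppose that each formula has a bound on the length of its dividing chains, and fix $\mu$. Take a regular $\kappa > \mu + \LS(K)$ that exceeds the number of formulas $\phi(x,y)$ with $\ell(y) < \mu$ and all of their bounds. If $\kappa$ fails for $b$ and $N$, we can choose inductively, for $i < \kappa$, submodels $M_i \le N$ of size at most $\kappa$ and instances $\phi_i(x,a_i)$ over $M_i$ that are satisfied by $b$ and divide over $M_{<i}$. One formula occurs $\kappa$ times. It has a dividing chain of length $\kappa$, a contradiction.
\end{proof}

\subsection{Ladders}

To preserve dividing through transfinite constructions, we make its witnesses part of the structure.

\begin{defin}\label{ladder-def}
Let $A$ be an AEC and let $I$ be a linear order. An \emph{$I$-ladder} $D$ in $A$ consists of:
\begin{enumerate}
\item A \emph{base} $B \in A$ and a chain $(M_i)_{i \in I}$ of extensions of $B$. The \emph{top} of $D$ is $M := B \cup \bigcup_i M_i$.
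\item For each $i \in I$, a \emph{rung} $\Theta_i \in \Bl(A)$, an embedding $M_{<i} \to \Theta_i(0)$, and an embedding $e_i : M_i \to \Theta_i(1)$ extending it.
\end{enumerate}
An \emph{embedding} $D \to D'$ consists of an increasing map $w : I \to I'$, an embedding $f : M \to M'$ with $f[B] \subseteq B'$ and $f[M_i] \subseteq M'_{w(i)}$, and embeddings $\Theta_i \to \Theta'_{w(i)}$ that commute with $f$ and the maps $e_i$, $e'_{w(i)}$.
\end{defin}

By Remark \ref{aux-rmk}, ladders form an AEC. For $I' \subseteq I$, the \emph{restriction} $D \rest I'$ has the same base and only the indices in $I'$. The \emph{tail} of $D$ at $i$ has the indices $j \ge i$ and has base $M_{<i}$.

\begin{lem}\label{rung-lem}
Every $\phi$-dividing chain can be given rungs so that it becomes a ladder in $K$ in which each $e_i(a_i)$ has a $\phi$-inconsistent row.
\end{lem}
\begin{proof}
Fix $i$, and let $\Theta$ and $a'$ witness that $\phi(x,a_i)$ divides over $M_{<i}$. For each $\Lambda$, repeated amalgamation gives $N \ge \Theta(\Lambda)$ and embeddings $k_j : M_i \to N$, for $j < \Lambda$, that fix $M_{<i}$ and send $a_i$ to $(a')^j$.

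Consider the AEC of triples $(N, J, (k_j)_{j \in J})$, where $N \in K$, $J$ is a linear order, and the $k_j$ are embeddings of $M_i$ into $N$. Apply Lemma \ref{lifting} to the functor that forgets the $k_j$ and the blueprint $n \mapsto (\Theta(n), n)$. We get a blueprint $\Theta_i$ in $K$, an embedding $g : \Theta \to \Theta_i$, and an embedding $e_i : M_i \to \Theta_i(1)$ attached to the image of the index $0$. By the last assertion of that lemma for $n = 1$, the map $e_i$ agrees with $g$ on $M_{<i}$ and sends $a_i$ to $g(a')$.
\end{proof}

\begin{lem}[Extension]\label{ext-lem}
Let $A$ have amalgamation and let $D$ be an $I$-ladder in $A$, with $I$ well-ordered. Every embedding $f : B \to B'$ of its base extends to an embedding of $D$ into an $I$-ladder with base $B'$ that is the identity on indices.
\end{lem}
\begin{proof}
We proceed by induction on $i$. Suppose that $f : M_{<i} \to M'_{<i}$ is defined. By Lemma \ref{bl-ap}, amalgamate $\Theta_i$ and the constant blueprint $M'_{<i}$ over the constant blueprint $M_{<i}$. Call the result $\Theta'_i$. Let $M'_i := \Theta'_i(1)$, let $e'_i$ be the identity, and extend $f$ to $M_i$ by $M_i \to \Theta_i(1) \to \Theta'_i(1)$.
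\end{proof}

\section{The tree property of the first kind}\label{tp1-sec}

\begin{hypothesis}\label{tp1-hyp}
$\phi(x,y)$ is a formula with dividing chains of every length, and $\lambda$ is an infinite cardinal. An \emph{inconsistent row} means a $\phi$-inconsistent row.
\end{hypothesis}

\begin{notation}
Let $L := \Bl(K)$. It has amalgamation by Lemma \ref{bl-ap}. For $X \in L$ we write $X[J]$ instead of $X(J)$. Thus a blueprint $\Theta$ in $L$ has two arguments, and $\Theta(J)[J']$ is a member of $K$. The argument in square brackets will index the columns of an array.
\end{notation}

\subsection{Schemes}

\begin{defin}\label{config-def}
Let $\xi \le \lambda$. A \emph{$\xi$-configuration} consists of:
\begin{enumerate}
\item An $I$-ladder in $L$, for some $I$, with notation as in Definition \ref{ladder-def}.
\item For $i \in I$, a tuple $a_i \in M_i[0]$ such that $e_i(a_i)$ has an inconsistent row in the blueprint $n \mapsto \Theta_i(n)[0]$.
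\item For $\zeta < \xi$, a tuple $c_\zeta \in B[1]$ with an inconsistent row in the blueprint $B$.
\item A model $N \ge M[\lambda]$ and a tuple $b \in N$ such that $\phi(b,a_i)$ holds for all $i \in I$ and $\phi(b, c_\zeta^\zeta)$ holds for all $\zeta < \xi$.
\end{enumerate}
The $\xi$-configurations form an AEC $E_\xi$. A \emph{$\xi$-scheme} is a blueprint $\Phi$ in $E_\xi$ such that $\Phi(n)$ has index order $n$ and $\Phi(w)$ acts as $w$ on indices.
\end{defin}

If $\Phi$ is a scheme, then $\Phi(I)$ has index order $I$. For $\zeta < \xi$, a $\xi$-scheme $\Phi'$ \emph{extends} a $\zeta$-scheme $\Phi$ if $\Phi$ is embedded in the $\zeta$-scheme obtained from $\Phi'$ by forgetting the additional tuples $c_{\zeta'}$.

\begin{lem}\label{zero-lem}
There is a $0$-scheme.
\end{lem}
\begin{proof}
Regard members of $K$ as constant members of $L$. By Lemma \ref{rung-lem}, there are $0$-configurations indexed by every cardinal. Apply Lemma \ref{lifting} to the functor that sends a configuration to its index order and the blueprint $n \mapsto n$. Then restrict the ladder of $\Psi(n)$ to the image of $n$.
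\end{proof}

Until the end of the proof of Lemma \ref{tp1-lem}, fix $\xi < \lambda$ and a $\xi$-scheme $\Phi$.

\begin{notation}
Let $\Xi$ be the blueprint $n \mapsto \Theta_0(n)[0]$ given by the only rung of $\Phi(1)$, and let $r := e_0(a_0) \in \Xi(1)$. So $r$ has an inconsistent row.

For an ordinal $\beta \ge 1$, let $D_\beta$ be the ladder of $\Phi(\beta)$. Let $m_\beta$ enumerate $M[\lambda]$, where $M$ is the top of $D_\beta$. Let $q_\beta(x,z)$ be the Galois type of $b\,m_\beta$ in the model $N$ of $\Phi(\beta)$.
\end{notation}

\begin{defin}
A \emph{$\beta$-test} is an embedding $f : D_\beta \to D'$ into a $\beta$-ladder in $L$ that is the identity on indices. Let $B'$ be the base of $D'$. A tuple $a \in B'[0]$ \emph{passes} the test if $\{\phi(x,a), q_\beta(x, f(m_\beta))\}$ is consistent.
\end{defin}

The argument splits according to whether the following holds:

\begin{itemize}
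\item[$(\ast)$] For every $\beta \ge 1$ and every infinite cardinal $\Lambda$, there are a $\beta$-test with base $B'$ and an embedding $g : \Xi(\Lambda) \to B'[0]$ such that $g(r^j)$ passes the test for all $j < \Lambda$.
\end{itemize}

\subsection{Adding a row}

\begin{lem}\label{add-lem}
If $(\ast)$ holds, then some $(\xi+1)$-scheme extends $\Phi$.
\end{lem}
\begin{proof}
Fix $\beta \ge 1$. We find a $(\xi+1)$-configuration into whose $\xi$-reduct $\Phi(\beta)$ embeds.

\underline{This is enough:} Apply Lemma \ref{lifting} to $\Phi$ and the reduct functor $E_{\xi+1} \to E_\xi$. Then restrict the ladders to the indices coming from $\Phi$.

\underline{This is possible:} The $\beta$-tests form an AEC, whose embeddings are the embeddings of ladders that fix the indices and commute with the maps from $D_\beta$. The functor sending a test to $B'[0]$ is finitary. By $(\ast)$ and Lemma \ref{lifting}, there are a blueprint of tests $n \mapsto (f_n : D_\beta \to D'_n)$ and an embedding $g$ of $\Xi$ into $n \mapsto B'_n[0]$. Here $B'_n$ and $M'_n$ denote the base and the top of $D'_n$. By the last assertion of Lemma \ref{lifting}, $g(r)$ passes the test $f_1$.

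Now identify the new argument with the column argument. For each constituent $X'_n \in L$ of $D'_n$, define $X'' \in L$ by $X''[n] := X'_n[n]$. These form a $\beta$-ladder $D''$ in $L$, with base $B''$ and top $M''$. The maps $f_n$ induce an embedding $f : D_\beta \to D''$. Since the diagonal is cofinal in the relevant colimit, $M''[\lambda] = M'_\lambda[\lambda]$.

The maps $\Xi(n) \to B'_n[0] \to B'_n[n]$ embed $\Xi$ into $B''$. Let $c_\xi \in B''[1]$ be the image of $r$. It has an inconsistent row.

The map $1 \to \lambda$ with value $\xi$ induces an embedding $M'_1[\lambda] \to M'_\lambda[\lambda]$. It sends $g(r)$ to $c_\xi^\xi$ and $f_1(m_\beta)$ to $f(m_\beta)$. As $g(r)$ passes the test $f_1$, there are $N'' \ge M''[\lambda]$ and $b'' \in N''$ such that $\phi(b'', c_\xi^\xi)$ and $q_\beta(b'', f(m_\beta))$ hold.

By the definition of $q_\beta$, after enlarging $N''$ the map induced by $f$ on $M[\lambda]$ extends to an embedding $N \to N''$ that sends $b$ to $b''$. Take the images under $f$ of the tuples $a_i$ and $c_\zeta$ (for $\zeta < \xi$). Together with $D''$, $c_\xi$, $N''$, and $b''$, they form the required configuration.
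\end{proof}

\subsection{Building a tree}

\begin{lem}\label{tp1-lem}
If $(\ast)$ fails, then some $q_\beta$ has $\TPo$.
\end{lem}
\begin{proof}
Fix $\beta$ and $\Lambda$ for which $(\ast)$ fails. By restricting to a subset of order type $\Lambda$, we get:

\begin{itemize}
\item[$(\dagger)$] For every $\beta$-test with base $B'$, every cardinal $\Lambda'$, and every embedding $g : \Xi(\Lambda') \to B'[0]$, there are fewer than $\Lambda$ indices $j$ for which $g(r^j)$ passes the test.
\end{itemize}

Fix an infinite cardinal $\nu$ and let $T := {}^{<\nu}\nu$. Let $D^\ast$ be the ladder of $\Phi(\beta\nu)$, with chain $(M_i^\ast)$, top $M^\ast$, and tuples $a_i^\ast$. For $\alpha < \nu$, let $h_\alpha : D_\beta \to D^\ast$ be induced by the map of $\beta$ onto the $\alpha$th block, and put
\[
z^\ast_\alpha := h_\alpha(m_\beta) \in M^\ast_{<\beta(\alpha+1)}[\lambda].
\]
The tuple $b$ of $\Phi(\beta\nu)$ shows that $(z^\ast_\alpha)_{\alpha < \nu}$ is $q_\beta$-consistent. Also $q_\beta(x, z^\ast_\alpha)$ implies $\phi(x, a^\ast_{\beta\alpha})$, and the same is true of any image of these two tuples under an embedding. We will place a copy of $(z^\ast_\alpha)_{\alpha < \nu}$ along each branch of $T$.

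\medskip
\underline{Promises.} Let $F \in L$ and $d < \nu$. A \emph{promise of level $d$ over $F$} is a pair $(D,f)$ as follows. The ladder $D$ is a $[\beta d, \beta\nu)$-ladder in $L$ with base $F$. The map $f$ is an embedding of the tail of $D^\ast$ at $\beta d$ into $D$ that is the identity on indices. Thus $f$ is defined on all of $M^\ast$ and maps $M^\ast_{<\beta d}$ into $F$.

Let $(D',f')$ be a promise of level $d' \ge d$ over $F' \ge F$. A \emph{refinement} from $(D,f)$ to $(D',f')$ is an embedding $\pi : D \rest [\beta d', \beta\nu) \to D'$ that fixes the indices and $F$, such that $f' = \pi \circ f$ on $M^\ast$ and on the remaining rungs. The restriction has the same top as $D$, so this makes sense. Refinements compose. There are three ways to produce them:

\begin{itemize}
\item[(R1)] If $F \le F'$, then a promise over $F$ refines to a promise of the same level over $F'$. This is Lemma \ref{ext-lem}.
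\item[(R2)] Let $(D,f)$ have level $d$ over $F$, let $(M_i)$ be the chain of $D$, and let $\pi_0 : M_{<\beta(d+1)} \to F'$ be an embedding that fixes $F$. Then $\pi_0$ extends to a refinement to a promise of level $d+1$ over $F'$. This is Lemma \ref{ext-lem} applied to the tail of $D$ at $\beta(d+1)$.
\item[(R3)] Let $(D_\tau, f_\tau)$, for $\tau$ below a limit ordinal, be promises of levels $d_\tau$ over $F_\tau$, with commuting refinements between them. Suppose that $d := \sup_\tau d_\tau < \nu$. Then the colimit of the ladders $D_\tau \rest [\beta d, \beta\nu)$ is a promise of level $d$ over $\bigcup_\tau F_\tau$ that refines all of them. Indeed, $M^\ast_{<\beta d} = \bigcup_\tau M^\ast_{<\beta d_\tau}$ is mapped into $\bigcup_\tau F_\tau$.
\end{itemize}

\medskip
\underline{The construction.} Enumerate $T$ as $(\eta_\sigma)_{\sigma < \sigma^\ast}$ so that each node comes after its proper initial segments. Let $\partial_\sigma$ be the set of minimal elements of $\{\eta_\tau : \tau \ge \sigma\}$. Then $\eta_\sigma \in \partial_\sigma$, and $\partial_{\sigma+1}$ is obtained from $\partial_\sigma$ by replacing $\eta_\sigma$ with its children. For $v \in \partial_\sigma$ and $\tau \le \sigma$, let $v^\tau$ be the unique member of $\partial_\tau$ that is an initial segment of $v$. If $\sigma$ is a limit, then $|v| = \sup_{\tau < \sigma} |v^\tau|$.

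We build an increasing continuous chain $(F_\sigma)$ in $L$ and promises $P^\sigma_v$ of level $|v|$ over $F_\sigma$, for $v \in \partial_\sigma$. We also build commuting refinements from $P^\tau_{v^\tau}$ to $P^\sigma_v$ for $\tau \le \sigma$. Writing $s := \eta_\sigma$, we require:

\begin{enumerate}
\item All children of $s$ receive the same promise and the same refinement at stage $\sigma+1$. Let $f_s : M^\ast_{<\beta(|s|+1)} \to F_{\sigma+1}$ be the restriction of the embedding of that promise. Put $z_s := f_s(z^\ast_{|s|})$ and $a_s := f_s(a^\ast_{\beta|s|})$.
\item If $v \in \partial_\sigma \setminus \{s\}$, $P_v^{\sigma+1} = (D,f)$, and $|v| \le \alpha < \nu$, then $\{\phi(x,a_s), q_\beta(x, f(z^\ast_\alpha))\}$ is inconsistent.
\end{enumerate}

\medskip
\underline{This is enough:} Let $F := \bigcup_\sigma F_\sigma$. We show that the tuples $z_s$, for $s \in T$, witness $\TPo$ in $F[\lambda]$.

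Refinements fix the base, so $f_s \subseteq f_t$ whenever $s$ is an initial segment of $t$. Hence for $\rho \in {}^\nu\nu$, the union of the maps $f_{\rho \rest \alpha}$ embeds $M^\ast$ into $F$. It sends $z^\ast_\alpha$ to $z_{\rho \rest \alpha}$. So every branch is $q_\beta$-consistent.

Now let $s = \eta_\sigma$ and $t = \eta_{\sigma'}$ be incomparable, with $\sigma < \sigma'$. Then $v := t^\sigma$ is different from $s$. Write $P_v^{\sigma+1} = (D,f)$. Consider the refinement from this promise to the promise of the children of $t$ at stage $\sigma'+1$. It fixes $a_s$, which lies in $F_{\sigma+1}[0]$, and it sends $f(z^\ast_{|t|})$ to $z_t$. By (2), $\{\phi(x,a_s), q_\beta(x,z_t)\}$ is inconsistent. Since $q_\beta(x,z_s)$ implies $\phi(x,a_s)$, the pair $(z_s,z_t)$ is $q_\beta$-inconsistent.

\medskip
\underline{This is possible:} At stage $0$, let $F_0$ be the base of $D^\ast$ and give the root the promise $(D^\ast, \mathrm{id})$. At limit stages use (R3).

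For the step from $\sigma$ to $\sigma+1$, write $s := \eta_\sigma$, $P_s^\sigma = (D,f)$, and $i := \beta|s|$. Let $(M_j)$ be the chain of $D$, and let $\Theta_i$ and $e_i$ be its first rung and the associated embedding. Put $\Lambda' := (\Lambda + |T|)^+$ and $G := \Theta_i(\Lambda') \in L$. Since $M_{<i} = F_\sigma$, we may assume that $F_\sigma \le G$.

For $j < \Lambda'$, let $k_j : M_i \to G$ be $e_i$ followed by the map $\Theta_i(1) \to \Theta_i(\Lambda')$ induced by $0 \mapsto j$. Each $k_j$ fixes $F_\sigma$. The map $\Phi(1) \to \Phi(\beta\nu)$ induced by $0 \mapsto i$, followed by $f$, embeds $\Xi$ into $n \mapsto \Theta_i(n)[0]$. This gives an embedding $g : \Xi(\Lambda') \to G[0]$ with
\[
g(r^j) = k_j(f(a^\ast_i)) \qquad (j < \Lambda').
\]

For each $v \in \partial_\sigma \setminus \{s\}$, use (R1) to refine $P^\sigma_v$ to a promise $(D_v, f_v)$ over $G$. For $|v| \le \alpha < \nu$, the map $f_v \circ h_\alpha$ embeds $D_\beta$ into the restriction of $D_v$ to the $\alpha$th block. After reindexing, this is a $\beta$-test with base $G$. There are at most $|T|$ such tests, and by $(\dagger)$ each is passed by $g(r^j)$ for fewer than $\Lambda$ indices $j$. So we can fix $j < \Lambda'$ such that $g(r^j)$ passes none of them.

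By amalgamation in $L$, there are $F_{\sigma+1} \ge G$ and an embedding $\pi_0 : M_{<\beta(|s|+1)} \to F_{\sigma+1}$ extending $k_j$. Apply (R2) to $\pi_0$ to get the promise for the children of $s$. Then $a_s = g(r^j)$. Finally, use (R1) to refine each $(D_v,f_v)$ to a promise $P_v^{\sigma+1}$ over $F_{\sigma+1}$. This last refinement fixes $G$, so (2) holds by the choice of $j$.
\end{proof}

\begin{defin}\label{grid-def}
Let $I$ be a linear order. A \emph{$\phi$-grid of height $I$} consists of $B \in L$, tuples $c_i \in B[1]$ (for $i \in I$) with $\phi$-inconsistent rows, a model $N \ge B[I]$, and a tuple $b \in N$ such that $\phi(b, c_i^i)$ holds for all $i \in I$.
\end{defin}

\begin{thm}\label{tp1-thm}
If no Galois type $q(x,z)$ has $\TPo$, then there is a $\phi$-grid of height $\lambda$.
\end{thm}
\begin{proof}
We build $\xi$-schemes $\Phi_\xi$ for $\xi \le \lambda$, each extending the previous ones along commuting embeddings. Start with Lemma \ref{zero-lem}. At a successor stage, $(\ast)$ holds by Lemma \ref{tp1-lem}, so Lemma \ref{add-lem} applies. At a limit stage take the colimit. The conditions on each $c_\zeta$ are preserved by embeddings, so they hold in the colimit. The base of $\Phi_\lambda(0)$, together with its tuples $c_\zeta$, its model $N$, and its tuple $b$, is the required grid.
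\end{proof}

\section{The tree property of the second kind}\label{tp2-sec}

A row of a grid need not have any finite inconsistent subfamily. We now show that grids nevertheless give $\TPt$.

\begin{thm}\label{tp2-thm}
If a formula $\phi(x,y)$ has grids of every infinite cardinal height, then some Galois type $q(x,z)$ has $\TPt$.
\end{thm}
\begin{proof}
Grids form an AEC. Apply Lemma \ref{lifting} to the functor that sends a grid to its height, and discard the extra indices. We get a finitary functor
\[
I \mapsto (B_I, (c_i)_{i \in I}, N_I, b),
\]
whose value at $I$ is a grid of height $I$. Define
\[
C(I,J) := B_I[I \times J], \qquad c_{i,j} := c_i^{(i,j)} \in C(I,J).
\]
Then $C$ is a functor that is finitary in each argument. Fix an ordinal $\gamma^\ast$ such that $(c_{0,j})_{j < \gamma^\ast}$ is $\phi$-inconsistent in $C(1,\gamma^\ast)$.

Let $\gamma_0 := 1$ and $\gamma_{\alpha+1} := \gamma_\alpha + \gamma_\alpha$, and take suprema at limits. We try to build an increasing continuous chain of blueprints $\Psi_\alpha$ in $K$, with a fixed tuple $b \in \Psi_0(0)$ and compatible embeddings $C(\,\cdot\,, \gamma_\alpha) \to \Psi_\alpha$, such that
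\begin{equation}\label{inv}
\phi(b, c_{i,j}) \text{ holds in } \Psi_\alpha(I) \text{ for all } I, \text{ all } i \in I, \text{ and all } j < \gamma_\alpha.
\end{equation}
Let $\Psi_0(I) := N_I$, which extends $B_I[I] = C(I,1)$. At limits take colimits. Condition \eqref{inv} is impossible once $\gamma_\alpha \ge \gamma^\ast$. So there is $\alpha$ such that $\Psi_\alpha$ has been constructed and no suitable $\Psi_{\alpha+1}$ exists. Put $\gamma := \gamma_\alpha$.

For an ordinal $\beta$, let $m_\beta$ enumerate $C(\beta,\gamma)$, and let $q_\beta(x,z)$ be the Galois type of $b\,m_\beta$ in $\Psi_\alpha(\beta)$. Let $m_\beta^0$ and $m_\beta^1$ be the images of $m_\beta$ in $C(\beta, \gamma + \gamma)$ under the maps of $\gamma$ onto the two summands.

\medskip
\underline{Claim:} For some $\beta$, the pair $(m_\beta^0, m_\beta^1)$ is $q_\beta$-inconsistent.

Suppose not. For each $\beta$, take $N \ge C(\beta, \gamma+\gamma)$ and $b' \in N$ satisfying both instances. By the second instance and the first, $\phi(b', c_{i,j})$ holds for all $i < \beta$ and $j < \gamma + \gamma$. By the first instance, after enlarging $N$ there is an embedding $\Psi_\alpha(\beta) \to N$ that sends $m_\beta$ to $m_\beta^0$ and $b$ to $b'$. This completes the span
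\[
\Psi_\alpha(\beta) \longleftarrow C(\beta,\gamma) \longrightarrow C(\beta, \gamma+\gamma)
\]
to a commutative square. Apply Lemma \ref{lifting} to these squares, as in the proof of Lemma \ref{bl-ap}. We get an amalgam $\Psi_{\alpha+1}$ of $\Psi_\alpha$ and $C(\,\cdot\,, \gamma+\gamma)$ over $C(\,\cdot\,, \gamma)$. The last assertion of Lemma \ref{lifting} gives \eqref{inv} for $I = 1$, and hence for all $I$. This contradicts the choice of $\alpha$ and proves the claim.

\medskip
Fix $\beta$ as in the claim. We show that $q_\beta$ has $\TPt$. Let $\nu$ be an infinite cardinal, and put $I := \beta\nu$ and $J := \gamma\nu$. For $\sigma, \tau < \nu$, let $z_{\sigma,\tau} \in C(I,J)$ be the image of $m_\beta$ under the maps of $\beta$ onto the $\sigma$th block of $I$ and of $\gamma$ onto the $\tau$th block of $J$.

If $\tau < \tau'$, then $(z_{\sigma,\tau}, z_{\sigma,\tau'})$ is the image of $(m_\beta^0, m_\beta^1)$ under an embedding. So it is $q_\beta$-inconsistent.

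Now let $\rho \in {}^\nu\nu$. Let $z_\sigma \in C(I,\gamma)$ be the image of $m_\beta$ under the map of $\beta$ onto the $\sigma$th block of $I$. The tuple $b \in \Psi_\alpha(I)$ shows that $(z_\sigma)_{\sigma < \nu}$ is $q_\beta$-consistent. Define $w : I \times \gamma \to I \times J$ by
\[
w(i,j) := (i, \gamma\rho(\sigma) + j) \quad \text{for $i$ in the $\sigma$th block of $I$.}
\]
This map is increasing for the lexicographic orders. So it induces an embedding $B_I[w] : C(I,\gamma) \to C(I,J)$, which sends $z_\sigma$ to $z_{\sigma,\rho(\sigma)}$. Therefore $(z_{\sigma,\rho(\sigma)})_{\sigma < \nu}$ is $q_\beta$-consistent.
\end{proof}

\section{The dichotomy}\label{main-sec}

\begin{thm}\label{main}
Let $K$ be an AEC with amalgamation and let $x$ be a sequence of variables. The following are equivalent:
\begin{enumerate}
\item\label{m-k} Some formula $\phi(x,y)$ has the $k$-tree property for some finite $k$.
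\item\label{m-lc} Dividing in the variables $x$ does not have local character.
\item\label{m-chain} Some formula $\phi(x,y)$ has dividing chains of every length.
\item\label{m-dich} Some Galois type $q(x,z)$ has $\TPo$ or $\TPt$.
\item\label{m-two} Some Galois type $q(x,z)$ has the $2$-tree property.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{chain-prop}, (\ref{m-k}) implies (\ref{m-chain}), and (\ref{m-lc}) is equivalent to (\ref{m-chain}).

Assume (\ref{m-chain}), and suppose that no $q(x,z)$ has $\TPo$. Theorem \ref{tp1-thm} gives $\phi$-grids of every infinite cardinal height. By Theorem \ref{tp2-thm}, some $q(x,z)$ has $\TPt$. This proves (\ref{m-dich}).

A $\TPo$ tree witnesses the $2$-tree property. Given a $\TPt$ array $(a_{\sigma,\tau})$, put $a_{\eta^\frown j} := a_{|\eta|+1,\,j}$, and put $a_\eta := a_{|\eta|,0}$ when $|\eta|$ is not a successor. This also witnesses the $2$-tree property. So (\ref{m-dich}) implies (\ref{m-two}). Finally, (\ref{m-two}) trivially implies (\ref{m-k}).
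\end{proof}

\begin{proof}[Proof of Theorems \ref{main-ab} and \ref{lc-ab}]
Theorem \ref{main-ab} is the implication from (\ref{m-k}) to (\ref{m-dich}) and (\ref{m-two}). For Theorem \ref{lc-ab}, use the equivalence of (\ref{m-lc}) and (\ref{m-dich}) for each $x$. Note that any formula with $\TPo$ or $\TPt$ satisfies (\ref{m-k}), by the last paragraph of the preceding proof.
\end{proof}

\begin{remark}
The models of a homogeneous finite diagram form an AEC with amalgamation in which Galois types are complete first-order types. So in homogeneous model theory, Theorem \ref{main} gives $\TPo$ or $\TPt$ for a complete first-order type.
\end{remark}

\begin{remark}
By Remark \ref{gma-rmk}, the tree property of \cite{gma} implies all the conditions of Theorem \ref{main}, with $x$ a single variable. We do not know whether the tuple $z$ can then be taken to have length at most $\LS(K)$. In particular, we do not claim that the $k$-tree property implies the $2$-tree property when the domains are required to have size less than $\LS(K)$, as they are in \cite{gma}.
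\end{remark}

\begin{remark}
For first-order theories, $\TPo$ is equivalent to $\mathrm{SOP}_1$ by Mutchnik \cite{mutchnik} and to $\mathrm{SOP}_3$ by Chernikov \cite{chernikov}. We have not addressed the analogues of these results for AECs.
\end{remark}

\end{document}
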